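# Crowdsourcing with Endogenous Entry and Arbitrary Concave Costs

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study how to divide a prize among ranks to obtain the best possible contribution when each agent privately knows her entire cost function, including her cost of entry. Agents then cannot be ordered by ability, and the usual equilibrium formulas do not apply. We show that winner-take-all is nevertheless *exactly* optimal for *every* distribution over concave cost functions, provided the number of potential contributors exceeds twenty or is Poisson. It maximizes the expectation of every increasing convex function of the best quality.

When types consist of an entry cost and an ability, arbitrarily correlated, we obtain more. Winner-take-all maximizes the expected best quality with linear costs for any number of agents, with quadratic costs for more than twenty agents, and with cubic costs for a Poisson number of agents. In contrast, the classical optimality of winner-take-all for *total* quality fails once entry costs are private, even with linear costs, for every fixed number $n\ge3$ of agents.

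# 1 Introduction

The people who see a crowdsourcing task differ in many ways. An expert may improve her answer cheaply but be expensive to attract, while a hobbyist enters readily and progresses slowly. A third agent may choose between working by hand and first building a tool. Which of them ranks highest depends on the rewards, and the designer rarely knows how common each kind of agent is.

Ghosh and McAfee [8] showed that winner-take-all maximizes the expected best quality, among contests with nonnegative rewards and costly entry, when all agents share one log-concave cost function. They noted that a complete model would also let agents differ. There is reason to doubt that their conclusion survives, because a second prize could attract exactly the agents who are capable of the best work. Does the designer need to know the population in order to choose the rewards?

**Our contributions.** Each agent in our model draws a private cost function from an arbitrary distribution. We prove that equilibria exist (§3), and develop a way to compare equilibria of different contests without solving for them (§4).

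Our main result (Theorem 5.1) is that winner-take-all is optimal for the best contribution in every population of concave costs, against every symmetric equilibrium of every other contest. Costs and marginal costs of different types may cross any number of times. We require that the number of *potential* contributors exceed twenty or be Poisson; the expected number who enter may be arbitrarily small. We do not know whether the theorem holds for all $n\le20$.

We then consider costs $K+\psi(q)/v$, with any joint distribution of entry cost $K$ and ability $v$ (§6). For linear $\psi$ we remove the restriction on $n$. For large pools we allow convex costs, up to quadratic for $n>20$ and cubic in the Poisson case. Some bound on convexity is necessary. The objective also matters: for total quality, two linear types suffice to make winner-take-all suboptimal.

**Related work.** Moldovanu and Sela [14] proved that a single prize maximizes total effort when agents have one-dimensional abilities and linear or concave costs. The highest effort is treated in [15, 3]. Liu and Lu [13] extend the single-prize result to an entry cost common to all agents, and Baranski and Goel [1] to finite type spaces ordered by marginal cost. Convex costs are studied in [18, 20], and general costs or objectives with identical agents in [5, 9]. These analyses rest on identical or ordered types.

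The closest work with multidimensional types is that of Ghosh and Kleinberg [7]. Their agents have a private entry cost and a fixed quality, and they prove that winner-take-all is a 3-approximation. Our agents also choose their quality, and our conclusion is exact. Like [7, 14], we fix the sum of the announced prizes. Ghosh and McAfee fix the expected payout and also study taxes on entry, so their theorems are not special cases of ours.

Several of our tools are borrowed. The existence proof is a discretization argument in the tradition of [4, 19], and Theorem 3.2 adapts the envelope formula of [16]. Comparing two equilibria by revealed preference underlies the uniqueness method of Lasry and Lions [12], applied to rank-based rewards in [2]. We also use elementary rearrangement inequalities [10]. The new step is to apply revealed preference separately at each level of payoff gain, and to convert the slack in these inequalities into quality.

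# 2 Model

The pool of potential contributors either has a fixed size $n\ge2$ or is Poisson. In the second case each agent faces a Poisson number of rivals with the same mean [17]. We call the pool *large* if it is Poisson or $n>20$.

An agent may stay out and receive zero. She may instead enter with a quality $q\ge0$ and receive her prize minus $c(q)$. Thus $c(0)\ge0$ is her entry cost.

*Heterogeneity.* The function $c$ is the agent's private type. Types are drawn independently from a distribution known to the agents.

**Definition 2.1.** *A concave population is a Borel probability distribution over continuous, strictly increasing, concave functions $c:[0,\infty)\to[0,\infty)$ such that, for some common constant $M$, the right derivative satisfies $c'(q)\ge1/M$ whenever $c(q)\le1$.*

The constant $M$ is arbitrary and serves only to keep quantities bounded.

**Mechanism.** A *contest* announces finitely many prizes $a_1\ge a_2\ge\dots\ge0$ with sum 1, and pays $a_i$ to the entrant ranked $i$th. Ties are broken at random. In a fixed pool there are $n$ prizes, not all equal. *Winner-take-all* is the contest with $a_1=1$.

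**Solution concept.** An equilibrium is a symmetric Bayes–Nash equilibrium, possibly mixed. We write $q_{\max}$ for the best quality submitted, with $q_{\max}=0$ if nobody enters.

**Definition 2.2.** *Winner-take-all dominates if, for every increasing convex $f$, each of its equilibria gives at least as large a value of $Ef(q_{\max})$ as any equilibrium of any contest.*

# 3 Equilibrium Analysis

We first express rewards in terms of the probability of winning. In a fixed pool let $m=n-1$ and $\kappa=1/m$, and in a Poisson pool let $\kappa=0$. Put
$$p=1+\kappa,\qquad L(y)=\frac{y^\kappa-1}{\kappa},\qquad d\mu=p\,y^\kappa\,dy\quad\text{on }[0,1],$$
with $L(y)=\ln y$ if $\kappa=0$.

Suppose that no rival has a given property with probability $y$. The number $J_y$ of rivals who have it is then $\mathrm{Bin}(m,1-y^\kappa)$ or $\mathrm{Poisson}(-\ln y)$, with mean $-L(y)$. So, in the absence of ties, an agent who wins with probability $y$ has expected prize
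$$W(y)=\sum_k\lambda_kW_k(y),\qquad W_k(y)=\frac{\Pr(J_y<k)}k,\qquad \lambda_k=k(a_k-a_{k+1}).$$
The $\lambda_k$ are nonnegative and sum to 1, and $W_1(y)=y$. In the two kinds of pool, respectively,
$$W_k'(y)=\frac1k\binom{m-1}{k-1}(y^{-\kappa}-1)^{k-1},\qquad W_k'(y)=\frac{(-\ln y)^{k-1}}{k!}.\tag{1}$$
Hence $W$ is strictly increasing and concave, with $W'\ge W'(1)=\lambda_1$. A beta or gamma integral gives $\int_0^1W_k\,dL=1/p$ for each $k$. Therefore $\eta(y)=y-W(y)$ is convex, and
$$\eta(0)\le0,\qquad \eta(1)=\varepsilon:=1-a_1,\qquad \int_0^1\eta\,dL=0.\tag{2}$$

Given a symmetric strategy, let $G(q)$ be the probability that no rival submits a quality above $q$.

**Theorem 3.1.** *In a concave population every contest has an equilibrium. In any equilibrium, no single quality is submitted with positive probability.*

*Proof.* Restrict qualities to a finite grid in $[0,M+1]$. Kakutani's theorem, applied to the distribution of actions, gives an equilibrium. Refine the grid and take a weak subsequential limit of the joint distributions of type and action.

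The average payoff converges to that of the limit strategy. Indeed, the average prize is a continuous function of the entry probability, and the cost incurred is continuous in type and action and at most 1.

With $G$ taken from the limit, let $U(c)=\max\{0,\sup_q[W(G(q))-c(q)]\}$. By choosing grid points slightly above $q$, type $c$ secures at least $U(c)$ in the limit inferior. By Fatou's lemma the limit strategy has average payoff at least $EU(c)$. No action earns type $c$ more than $U(c)$ against it, so it is an equilibrium.

Finally, an agent at a mass point could raise her expected prize by a fixed amount at arbitrarily small cost. $\square$

In equilibrium, quality $q$ therefore earns $R(q)=W(G(q))$. Let $\sigma(y)=\inf\{q\ge0:G(q)\ge y\}$. Since $\Pr(q_{\max}\le q)=G(q)^p$, the best quality is distributed as $\sigma(y)$ with $y\sim\mu$.

Types have no natural order, but their equilibrium choices provide one. Define the *marginal ability* of an entrant who chooses $q$ to be $1/c'(q)$, which lies in $(0,M]$ almost surely. A nonentrant has marginal ability 0. The same agent may have different marginal abilities in different contests. Let $Y(v)$ be the probability that no rival has marginal ability above $v$, and let
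$$u(v)=\max_{q\ge0}\,[vR(q)-q].$$

**Theorem 3.2** (Equilibrium Representation). *An entrant with marginal ability $v$ chooses a maximizer in the definition of $u(v)$. Wherever the convex function $u$ is differentiable, $Y$ is continuous and $u'(v)=W(Y(v))$. For almost every $y$,*
$$\sigma(y)=\max_{v\ge0}\,[vW(y)-u(v)]=\int_0^\infty\big(W(y)-W(Y(v))\big)_+\,dv,\tag{3}$$
*and the maximum is attained at $\inf\{v:Y(v)\ge y\}$.*

*Proof.* If the entrant chooses $q$, optimality and concavity give
$$R(q')-R(q)\le c(q')-c(q)\le(q'-q)/v\quad\text{for all }q'.$$
This is the first claim.

If $u$ is differentiable at $v$, every maximizer has $R(q)=u'(v)$. So the maximizer is unique, and equals $q=vu'(v)-u(v)$. Entrants with marginal ability at least $v$ choose at least $q$, and those with marginal ability at most $v$ choose at most $q$. There is no mass at $q$, so $Y(v-)=Y(v)=G(q)$. This is the second claim.

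For every $v$ we have $u(v)\ge vW(y)-\sigma(y)$. If $y\le G(0)$, equality holds at $v=0$. For almost every $y>G(0)$, the quality $\sigma(y)$ is some entrant's optimal choice, and equality holds at her marginal ability. This proves the first equality in (3). The rest follows from $u(v)=\int_0^vW(Y(t))\,dt$. $\square$

# 4 Comparing Equilibria

Fix an equilibrium of winner-take-all, with subscript 1, and an equilibrium of a contest with reward function $W$, with subscript 2. Define
$$D(v)=\frac{u_1(v)-u_2(v)}v,\qquad D(0)=0,\qquad v(y)=\inf\{v:Y_2(v)\ge y\}.$$
Using $v(y)$ in both instances of (3) gives, for almost every $y$,
$$\sigma_1(y)-\sigma_2(y)\ \ge\ v(y)\,[\eta(y)-D(v(y))].\tag{4}$$
We therefore need to show that $D$ is not too large. Our only information is that agents move toward larger values of $D$.

**Lemma 4.1.** *If a type has marginal abilities $v_1$ and $v_2$ in the two equilibria, then $D(v_1)\ge D(v_2)$.*

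*Proof.* Let $U_1,U_2$ be her payoffs. If she chooses $q$ in contest 2, then $U_2=u_2(v_2)/v_2+q/v_2-c(q)$. Her cost lies below its tangent at $q$, so $U_1\ge u_1(v_2)/v_2+q/v_2-c(q)$. Thus $U_1-U_2\ge D(v_2)$. This also holds if she stays out of contest 2. Exchanging the contests gives $U_1-U_2\le D(v_1)$. $\square$

The function $D$ is locally Lipschitz on $(0,\infty)$, with $D(0+)=Y_1(0)-W(Y_2(0))$ and $D(\infty)=\varepsilon$. Call a level $d>0$ *regular* if it differs from these two limits, and $D=d$ at only finitely many points, at each of which $u_1,u_2$ are differentiable and $D'\ne0$. Almost every level is regular, by the one-dimensional area formula.

For regular $d$, the set $\{D>d\}$ is a finite union of open intervals. At an endpoint $v\in(0,\infty)$, Theorem 3.2 gives
$$Y_1(v)=W(Y_2(v))+d+vD'(v).\tag{5}$$
Define the *slack* at any finite endpoint, including 0, by
$$s(v)=\big|L(Y_1(v))-L\big(W(Y_2(v))+d\big)\big|.$$
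The expression inside the absolute value is positive at left endpoints and negative at right endpoints. Finally, put
$$h_d(y)=L(y)-L(W(y)+d),\qquad d\nu_d=h_d'(y)\,dy,\qquad Z_d=\{y:D(v(y))>d\}.$$

**Lemma 4.2.** *For every regular $d$, summing over the finite endpoints of $\{D>d\}$,*
$$\nu_d(Z_d)+\sum s(v)\ \le\ \max\{h_d(1),0\}.\tag{6}$$

*Proof.* Let $I=(v',v'')$ be one of the intervals. The expected number of rivals with marginal ability in $I$ is $N_i(I)=L(Y_i(v''))-L(Y_i(v'))$. If $I$ is bounded, the definition of slack gives
$$N_1(I)-N_2(I)=-\nu_d\big([Y_2(v'),Y_2(v'')]\big)-s(v')-s(v'').\tag{7}$$
If $v''=\infty$, the same holds with $h_d(1)$ in place of $-s(v'')$. Such an interval exists exactly when $d<\varepsilon$, that is, when $h_d(1)>0$. By Lemma 4.1 the left sides have a nonnegative sum. The intervals $[Y_2(v'),Y_2(v'')]$ make up $Z_d$, up to endpoints. $\square$

**Corollary 4.1.** *All equilibria of winner-take-all have the same distribution of qualities.*

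*Proof.* If $W(y)=y$, then $\nu_d\ge0$ and $h_d(1)<0$. Slacks are positive, so (6) forces $D\le0$. By symmetry $u_1=u_2$, and (3) applies. $\square$

Inequality (6) constrains $\nu_d$, whereas the designer weights outcomes by $\mu$. The next lemma relates the two. Let
$$d_k=\kappa(1-1/k),\qquad d_*=\sum_k\lambda_kd_k=\kappa\varepsilon.$$

**Lemma 4.3.** *If the pool is large and $d>d_*$, then $\rho_d=d\nu_d/d\mu$ is positive and nonincreasing.*

*Proof.* With $P=W+d$, we have
$$p\,\rho_d(y)=1/y-W'y^{-\kappa}P^{\kappa-1}.\tag{8}$$
This is positive at $y=1$ because $\lambda_1\le\lambda_1^{1-\kappa}<(a_1+d)^{1-\kappa}$. Its derivative is nonpositive exactly when
$$y^{1-\kappa}\Big[\kappa W'-yW''+(1-\kappa)\frac{y(W')^2}{P}\Big]\le P^{1-\kappa}.\tag{9}$$
The left side is convex in $(W,d)$, the right side is concave, and raising $d$ preserves the inequality. It therefore suffices to check $(W,d)=(W_k,d_k)$. For $k=1$ there is equality, and for $k=n$ the left side vanishes.

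In a Poisson pool, let $\pi_j=\Pr(J_y=j)$. For $k\ge2$ the left side is
$$\frac{\pi_{k-2}}k+\frac{(\pi_{k-1}/k)^2}{W_k}\le\frac{\pi_{k-2}+\pi_{k-1}}k\le W_k.$$

In a fixed pool with $2\le k\le m$, let $x=1-y^\kappa$, $b_j=\Pr(\mathrm{Bin}(m-1,x)=j)$ and $\beta=b_{k-1}/k$. Then $W_k\ge b_{k-2}/k+(1-x)\beta$. By (1), the left side of (9) is
$$\kappa b_{k-1}+\kappa(m-k+1)\frac{b_{k-2}}k+(1-x)\beta\cdot\frac{(1-\kappa)\beta}P.\tag{10}$$
A binomial variable takes any value other than its two extremes with probability at most $1/2$. (Its probabilities satisfy $\pi_j^2\le4\pi_{j-1}\pi_{j+1}$, so $\pi_j\le\pi_{j-1}+\pi_{j+1}$.)

Since $x\beta=\kappa\Pr(\mathrm{Bin}(m,x)=k)$, we obtain $(1-\kappa)x\beta\le d_k$ for $k<m$. This also holds for $k=m$, as $d_m=\kappa(1-\kappa)$. So $(1-\kappa)\beta\le P$, and (10) is at most $\kappa b_{k-1}+W_k$.

For $k<m$ this is at most $P\le P^{1-\kappa}$. For $k=m$ it is at most $P+\kappa^2$. In that case $\kappa(1-\kappa)\le P\le2\kappa\le1/10$, so $P^{1-\kappa}\ge P(1+\kappa\ln10)\ge P+\kappa^2$. $\square$

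# 5 Redistribution of Rewards

We now show that moving reward away from the winner cannot improve the best contribution. Throughout this section the pool is large and $\lambda:=1-\lambda_1>0$. The case $\lambda=0$ is Corollary 4.1.

Lemmas 4.2 and 4.3, applied at levels above $\varepsilon$, give $D\le\varepsilon$. For $0\le d<\varepsilon$, convexity gives $\{\eta>d\}=(y_d,1]$, where $\eta(y_d)=d$ and $\eta$ increases on $[y_d,1]$. Set
$$y_*=y_{d_*},\qquad v_*=v(y_*),\qquad \chi_d=\mathbf 1_{(y_d,1]}-\mathbf 1_{Z_d},\qquad \Gamma_d=\int v(y)\chi_d(y)\,d\mu.$$
The right side of (4) is at least
$$g(y):=v(y)\big[\eta-\max\{D(v(y)),d_*\}\big]=v(y)\Big[\int_{d_*}^\varepsilon\chi_d\,dd-(d_*-\eta)_+\Big].\tag{11}$$
The last term in brackets vanishes above $y_*$, so
$$\int g\,d\mu\ \ge\ \int_{d_*}^\varepsilon\Gamma_d\,dd-v_*\int(d_*-\eta)_+\,d\mu.\tag{12}$$
For regular $d\in(d_*,\varepsilon)$ we have $h_d(y_d)=0$, so (6) becomes
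$$\int\chi_d\,d\nu_d\ \ge\ \sum s(v).\tag{13}$$

**Proposition 5.1.** *For these $d$, $\int w\chi_d\,d\mu\ge0$ for every bounded, nonnegative, nondecreasing $w$.*

*Proof.* The function $\chi_d$ is nonpositive below $y_d$ and nonnegative above it, and $w/\rho_d$ is nondecreasing. So the integral is at least $(w/\rho_d)(y_d)\int\chi_d\,d\nu_d\ge0$. $\square$

Thus every level contributes nonnegatively to (12). To pay for the negative term when $v_*>0$, we use the slacks. Informally, if $D$ crosses levels quickly, the slacks are large. If it crosses them slowly, marginal ability grows by a large factor along the way, which also raises quality.

In the next two lemmas assume $v_*>0$, and let $d_0=\max\{D(v_*),d_*\}$. We will use monotone functions $V(d)$ satisfying $D(V(d))=d$. By the chain rule, each has $V'(d)=1/D'(V(d))$ almost everywhere.

**Lemma 5.1.** $\displaystyle\int_{d_*}^{d_0}\Gamma_d\,dd\ \ge\ \frac{4v_*}{5\lambda}(d_0-d_*)^2.$

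*Proof.* For $d\in(d_*,d_0)$ let $V=V(d)$ be the first $v>v_*$ with $D(v)\le d$. It exists, since otherwise $Z_d\supseteq[y_*,1]$ at some regular level, contradicting (13). The function $V$ is nonincreasing.

Fix a regular $d$ and let $z=\max\{Y_2(V),y_d\}$. Since $(y_*,Y_2(V))\subseteq Z_d$, the function $\chi_d$ is nonpositive below $z$ and nonnegative above it. Also $v(y)\ge V$ above $z$. The argument of Proposition 5.1 now gives $\Gamma_d\ge Vs(V)/\rho_d(z)$.

We have $W(Y_2(V))+d\le W(z)+d\le z$. From (5) and the concavity of $L$, and from (8),
$$s(V)\ge V|D'(V)|\,z^{\kappa-1},\qquad \rho_d(z)\le\lambda/z.$$
Moreover $\lambda z\ge\eta(z)\ge d_*\ge\lambda\kappa/2$, so $z^\kappa\ge(1/40)^{1/20}>4/5$. Therefore $\Gamma_d\ge\frac4{5\lambda}V^2/|V'|$ almost everywhere. Since $\int|V'|/V^2\,dd\le1/v_*$, the Cauchy–Schwarz inequality finishes the proof. $\square$

**Lemma 5.2.** $\displaystyle\int_{d_0}^{\varepsilon}\Gamma_d\,dd\ \ge\ v_*\Big[\int(\eta-d_0)_+\,d\mu-\frac{\varepsilon-d_0}9\Big].$

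*Proof.* For $d\in(d_0,\varepsilon)$, split $Z_d$ into $Z_d^+$, where $v(y)>v_*$, and $Z_d^-$, where $v(y)<v_*$. Then
$$\Gamma_d=\Big[\int_{y_d}^1v\,d\mu-\int_{Z_d^+}v\,d\mu\Big]-\int_{Z_d^-}v\,d\mu.\tag{14}$$

**Step 1: the bracket.** Let $V=V(d)$ be the first $v>v_*$ with $D(v)\ge d$, and define $\bar y_d$ by $\mu([\bar y_d,1])=\mu(Z_d^+)$. Both are nondecreasing in $d$, and $\bar y_d\ge Y_2(V)$.

As $\rho_d$ is nonincreasing, $\nu_d([\bar y_d,1])\le\nu_d(Z_d^+)$. For regular $d$, (6) then gives $s(V)\le h_d(\bar y_d)$. On the other hand, (5) and the concavity of $L$ give
$$s(V)\ge L\big(W(\bar y_d)+d+VD'(V)\big)-L\big(W(\bar y_d)+d\big).$$
Together these imply
$$0<VD'(V)\le\eta(\bar y_d)-d.\tag{15}$$
In particular $\bar y_d>y_d$. Since $v(y)$ is nondecreasing, the bracket is at least $\int_{y_d}^{\bar y_d}v\,d\mu$.

Integrate over $d$ and exchange the order of integration. A point $y$ with $\eta(y)>d_0$ contributes at least $v(y)(\eta(y)-\bar d)$, where $\bar d$ is the supremum of $d_0$ and all $d$ with $\bar y_d<y$. For almost every $d\in(d_0,\bar d)$ we have $v(y)\ge V(d)$, and (15) gives $d<\eta(y)$ and $V'/V\ge1/(\eta(y)-d)$. Integrating this, starting from $V\ge v_*$, yields
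$$v(y)(\eta(y)-\bar d)\ \ge\ v_*(\eta(y)-d_0).$$
This also holds if $\bar d=d_0$. So the brackets integrate to at least $v_*\int(\eta-d_0)_+\,d\mu$.

**Step 2: the last term.** Now let $V=V(d)=\sup\{v<v_*:D(v)>d\}$. If there is no such $v$, the term vanishes and we set $V=0$. This function is nonincreasing, so $\int|V'|\,dd\le v_*$.

Let $d$ be regular with $V>0$, and write $h=h_d(1)=\nu_d([y_d,1])$. We have $Z_d^-\subseteq[0,y_d]$ and, by (6), $\nu_d(Z_d^-)\le h-s(V)$. Lemma 4.3 and the inequality $1-t\le1/(4t)$ give
$$\int_{Z_d^-}v\,d\mu\le V\,\mu([y_d,1])\Big(1-\frac{s(V)}h\Big)\le\frac{V\,\mu([y_d,1])\,h}{4s(V)}.$$
As in Lemma 5.1, $s(V)\ge V|D'(V)|\,y_d^{\kappa-1}$. Also $\mu([y_d,1])\le p(1-y_d)$. Since $L$ is concave and $y_d\le a_1+d=1-(\varepsilon-d)$,
$$h=-L(a_1+d)\le(\varepsilon-d)\frac{-L(y_d)}{1-y_d}\le(\varepsilon-d)\frac{\ln(1/y_d)}{1-y_d}.$$
Using $y^{1-\kappa}\ln(1/y)\le1/(e(1-\kappa))$ and $\kappa\le1/20$, we obtain for almost every $d$
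$$\int_{Z_d^-}v\,d\mu\le\frac{p\,(\varepsilon-d)}{4e(1-\kappa)}|V'|\le\frac{\varepsilon-d_0}9|V'|.$$
Integrating over $d$ completes the proof. $\square$

These lemmas reduce the design problem to an inequality in which the population no longer appears.

**Theorem 5.1.** *If the pool is large, winner-take-all dominates in every concave population.*

*Proof.* We first show that $\int g\,d\mu\ge0$. If $v_*=0$, this follows from (12) and Proposition 5.1. Otherwise let $t=d_0-d_*$, and let $A$ be the top interval of $[0,1]$ with $\mu(A)=1/3$. By (12) and the two lemmas,
$$\frac1{v_*}\int g\,d\mu\ \ge\ \int_A(\eta-d_*)\,d\mu-\frac{\varepsilon-d_*}9-\int(d_*-\eta)_+\,d\mu+\Big[\frac{4t^2}{5\lambda}-\frac{2t}9\Big].$$
The last bracket is at least $-5\lambda/324$.

Under $\mu$, $y$ is stochastically larger than a uniform variable, so $\int_Ay\,d\mu\ge5/18$. Put $w_k=1/k+d_k$, so that $W_k+d_k\le w_k$. By convexity of the positive part, the right side is at least
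$$\sum_{k\ge2}\lambda_k\Big[\frac{49}{324}-\frac{2w_k}9-E_k\Big],\qquad E_k=\int(W_k+d_k-y)_+\,d\mu.$$

For $k\ge3$ we have $w_k\le11/30$ and $E_k\le w_k^2/2$. The bracket is then at least $\frac{49}{324}-\frac{11}{135}-\frac{121}{1800}>0$.

For $k=2$ we have $d_2\le1/40$ and $w_2\le21/40$. In a fixed pool, substituting $y=F^m$ gives
$$\int(W_2-y)_+\,d\mu=\frac n2\int_0^{m/n}F^{2m-1}(m-nF)\,dF=\frac{n}{4(2m+1)}\Big(\frac mn\Big)^{2m}.$$
Both factors decrease in $m$, and their product is below $0.02$ at $m=20$. The Poisson value is the limit $e^{-2}/8$. Hence
$$E_2\le0.02+d_2w_2<0.034<\tfrac{49}{324}-\tfrac7{60},$$
and this bracket is positive too.

It follows that $\int_z^1g\,d\mu\ge0$ for every $z$. For $z\le y_*$ this is because $g\le0$ below $y_*$. For $z>y_*$ it follows from (11) and Proposition 5.1 with $w=v\mathbf 1_{[z,1]}$.

By (4), $\int_z^1\sigma_1\,d\mu\ge\int_z^1\sigma_2\,d\mu$ for all $z$. This is the standard quantile criterion for $Ef(\sigma_1)\ge Ef(\sigma_2)$ to hold for all increasing convex $f$ [11]. $\square$

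# 6 Private Entry Costs and Abilities

We turn to costs $K+\psi(q)/v$. Here $\psi$ is a common increasing bijection of $[0,\infty)$, and $(K,v)$ has an arbitrary distribution on $[0,\infty)\times(0,M]$. If output is measured by *effort* $\psi(q)$, this is a concave population, so §3 and §4 apply with $\sigma_i$ denoting effort.

An entrant's marginal ability is now her own $v$, and her payoff is $u_i(v)/v-K$. If $D(v)>0$, an agent of ability $v$ who enters contest 2 also enters contest 1. Hence
$$N_1(I)\ge N_2(I)\quad\text{for every interval $I$ on which }D>0.\tag{16}$$
This strengthens Lemma 4.1, and lets us dispense with a large pool.

**Theorem 6.1.** *For costs $K+q/v$, winner-take-all maximizes $Eq_{\max}$ in every pool.*

*Proof.* Assume $\varepsilon>0$, and write $\{\eta>0\}=(y_0,1]$. Let $H(z)=\int_z^1\eta\,d\mu$, which is nonnegative for $z\ge y_0$. For $0<z<y_0$, use $d\mu=py\,dL$, equation (2), and the fact that $\eta(y)/y$ is nondecreasing:
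$$H(z)\ge py_0\int_z^1\eta\,dL=py_0\int_0^z|\eta|\,dL\ge z^p|\eta(z)|.$$
Define $T_1(z)=\int(y-z)_+\,d\mu$ and $T_2(z)=\int(W(y)-W(z))_+\,d\mu$. Then $T_1(z)-T_2(z)=H(z)-(1-z^p)\eta(z)$, and $T_1(W(z))\ge T_2(z)+H(z)$. With the bound on $H$ and the monotonicity of $\eta$ above $y_0$, these give
$$T_1(z)\ge T_2(z),\qquad T_1(W(z))\ge T_2(z),\qquad T_1(z)+z\ge T_2(z)+W(z).\tag{17}$$
By (3), we must show that $\int_0^M[T_1(Y_1)-T_2(Y_2)]\,dv\ge0$. Let $\Theta=u_1-u_2$, so that $\Theta'=Y_1-W(Y_2)$, which equals $\varepsilon$ beyond $M$. Let $\Delta=L(Y_1)-L(Y_2)$.

**Case 1: the set $\{\Theta\le0\}$.** By (17) and convexity of $T_1$, the integrand is at least $-(1-W(Y_2)^p)\Theta'$. The weight $1-W(Y_2)^p$ is nonnegative and nonincreasing, while $\min\{\Theta,0\}$ is nonpositive and starts at 0. Integration by parts shows that this set contributes nonnegatively.

**Case 2: the unbounded component of $\{\Theta>0\}$.** Here (16) gives $Y_1\le Y_2$, so $T_1(Y_1)\ge T_1(Y_2)\ge T_2(Y_2)$.

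**Case 3: a bounded component of $\{\Theta>0\}$.** By (16), $\Delta$ is nondecreasing on it. We claim that $\Delta\ge0$ there. Otherwise $\Delta<0$ on an initial segment, which must contain a point with $\Theta'>0$. At that point $W(Y_2)<Y_1<Y_2$, so $Y_2>y_0$.

Now $\Theta'$ has the sign of $\Delta+h_0(Y_2)$. The function $h_0$ is nondecreasing above $y_0$, where $W'\le W/y\le1$. So $\Theta'$ stays positive and $\Theta$ cannot return to zero, a contradiction.

Thus $Y_1\ge Y_2$. Since $T_1(z)+z$ is increasing, (17) bounds the integrand below by $-\Theta'$, which integrates to zero over the component. $\square$

**Convex costs.** Convex costs favor spreading effort over more agents. Winner-take-all withstands a substantial amount of convexity, because of the following inequality.

**Lemma 6.1.** *Let $1/3\le b\le1$ and $\alpha=4b/(1+b)$. Let $f=\Phi^b$, where $\Phi$ is convex and nondecreasing on $[0,\infty)$ with $\Phi(0)=0$. If $P\ge0$ is continuous, increasing and concave on $[0,1]$, and $\alpha\int_0^1P(t)t^{\alpha-2}dt\le1$, then*
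$$\int f(P(y))\,d\mu\le\int f(y)\,d\mu.$$

*Proof.* Let $\bar f(\omega)=\int f(\omega y)\,d\mu$, so that $\omega\bar f'=p(f-\bar f)$. We claim that for $0\le\delta\le1/\alpha$,
$$(1-\alpha\delta)f(\omega)+\alpha\delta\bar f(\omega)\ \ge\ f((1-\delta)\omega).\tag{18}$$
Replacing $\Phi$ by the positive part of its supporting line at $(1-\delta)\omega$ preserves the right side and does not raise the left. Unless the right side is zero, we may then rescale so that $\omega=1$ and $\Phi(x)=(x-1+t)_+$, with $\delta<t\le1$. Concavity gives $f(1)-f(1-\delta)\ge\delta bt^{b-1}$. Since $\mu$ dominates the uniform distribution,
$$f(1)-\bar f(1)\le t^b\Big(1-\frac t{1+b}\Big)\le\frac{1+b}4\,t^{b-1}=\frac{bt^{b-1}}\alpha.$$
This proves (18).

Now put $\omega(y)=\alpha y^{1-\alpha}\int_0^yP(t)t^{\alpha-2}dt$, and define $\delta$ by $P(y)=(1-\delta)\omega(y)$. Since $P(t)/t$ is nonincreasing, $\delta\ge0$. Since $P$ is nonnegative and increasing, $\delta\le1/\alpha$. Also $y\omega'=(1-\alpha\delta)\omega$, so by (18),
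$$\frac{d}{dy}\big[y^p\bar f(\omega(y))\big]=py^\kappa\big[(1-\alpha\delta)f(\omega)+\alpha\delta\bar f(\omega)\big]\ge py^\kappa f(P(y)).$$
Integrating gives $\int f(P)\,d\mu\le\bar f(\omega(1))\le\bar f(1)$. $\square$

**Theorem 6.2.** *Suppose $\psi^{1/r}$ is concave, where $1\le r\le3$, and let $\alpha=4/(r+1)$. Winner-take-all dominates if the pool is Poisson, or if $n>20$, $\alpha>1+\kappa$ and*
$$\frac1{\alpha-\kappa}+\frac{\kappa\alpha}{\alpha-1}\le1.\tag{19}$$
*In particular it dominates for $\psi(q)=q^2$ whenever $n>20$, and for $\psi(q)=q^r$ with $r<3$ whenever $n$ is sufficiently large.*

*Proof.* Assume $\lambda>0$. Let $b=1/r$ and $P=W+d_*$, and take $y_*,v_*$ from §5.

For regular $d>d_*$, Lemma 4.3, (7) and (16) show that $\{D>d\}$ has no bounded component. So if $D(v)>d_*$, then $D>0$ on $[v,\infty)$, and $Y_1(v)\le Y_2(v)$ by (16). In other words, $u_1'\le Y_2$ wherever $u_1(v)>\int_0^vP(Y_2)$. It follows that
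$$u_1(v)\le\int_0^v\max\{P(Y_2(t)),Y_2(t)\}\,dt.$$
The maximum is the first term for $t<v_*$ and the second for $t\ge v_*$. Define
$$\Phi(x)=\int_0^{v_*}(x-P(Y_2))_+\,dv,$$
$$I_1(y)=\int_{v_*}^\infty(y-Y_2)_+\,dv,\qquad I_2(y)=\int_{v_*}^\infty(P(y)-P(Y_2))_+\,dv.$$
Then (3) gives
$$\sigma_1(y)\ge\hat\sigma(y):=\Phi(y)+I_1(y),\qquad \sigma_2(y)=\Phi(P(y))+I_2(y).$$
We claim that
$$\hat\sigma(y)^b-\sigma_2(y)^b\ \ge\ \Phi(y)^b-\Phi(P(y))^b.\tag{20}$$
For $y\le y_*$ we have $I_1=I_2=0$, so the two sides are equal and nonpositive.

For $y>y_*$ let $\theta=(P(y)-y_*)/(y-y_*)\in[0,1]$. Concavity of $P$ gives $I_2\le\theta I_1$. Since $\Phi$ is affine above $y_*$, we have $\theta\Phi(y)\le\Phi(P(y))\le\Phi(y)$. If $v_*>0$, these give $\sigma_2/\hat\sigma\le\Phi(P(y))/\Phi(y)$, and (20) follows from $\hat\sigma\ge\Phi(y)$. If $v_*=0$, (20) is immediate. In both cases the two sides are nonnegative.

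It remains to check the hypothesis of Lemma 6.1. For $j\ge1$, a beta or gamma integral gives
$$\alpha\int_0^1\Pr(J_y=j)\,y^{\alpha-2}dy=\prod_{i=1}^j\frac{1-(i-1)\kappa}{\alpha-i\kappa}\le\frac1{\alpha-\kappa},$$
and for $j=0$ the left side is 1. Therefore
$$\alpha\int_0^1(W_k+d_k)y^{\alpha-2}dy\le\frac1k+\Big(1-\frac1k\Big)\Big[\frac1{\alpha-\kappa}+\frac{\kappa\alpha}{\alpha-1}\Big]\le1,$$
where the last fraction is absent in a Poisson pool. Averaging over $k$ verifies the hypothesis.

By Lemma 6.1 and (20), $\hat\sigma^b-\sigma_2^b$ has nonnegative $\mu$-integral. It is nonpositive below $y_*$ and nonnegative above, so its integral over every $[z,1]$ is nonnegative. Quality is an increasing convex function of $\psi(q)^b$, so the quantile criterion gives dominance.

For $r=2$ and $n>20$, the left side of (19) is at most $60/77+1/5<1$. $\square$

Some bound on $r$ is needed. Suppose $n\ge3$ and all agents have cost $1/10+q^r$. For $W=W_1$ or $W_2$, the equilibrium of [8] has $Eq_{\max}=\int(W-1/10)_+^{1/r}d\mu$. This tends to $\mu\{W>1/10\}$ as $r\to\infty$, and the limit is larger for two equal prizes because $W_2(1/10)>1/10$.

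**Average or total quality.** With linear costs and no private entry cost, a single prize also maximizes total quality [14, 13]. Once entry costs are private, this depends on the pool.

**Theorem 6.3.** *Let costs be $K+q/v$. In a Poisson pool, winner-take-all maximizes expected total quality. For every fixed $n\ge3$, there is a population with two types in which $n-1$ equal prizes have an equilibrium with strictly larger expected total quality than winner-take-all.*

*Proof.* In a Poisson pool the expected total quality is $\int\sigma\,dL$, and $P=W$. In the previous proof, $\Phi$ has slope at most $v_*$, with equality above $y_*$, and $I_1\ge I_2$. So $\sigma_1-\sigma_2\ge v_*\eta$, and (2) gives the first claim.

For fixed $n$, let an agent be *weak*, with cost $q/v$ where $v<1$, with probability $\pi$. Otherwise she is *strong*, with cost $K+q$. Write $w(F)=W(F^m)$, and consider the following strategy, described by quantiles $F$ of an agent's action.

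- A probability mass $\delta$ of strong agents stays out.
- Weak agents occupy $[\delta,\delta+\pi]$, with quality $v(w(F)-w(\delta))$.
- The remaining strong agents occupy $[\delta+\pi,1]$, where quality continues to rise at rate $w'(F)$.

Then $R$ is piecewise linear with slopes $1/v$, $1$ and $0$. So this is an equilibrium if strong agents earn zero, that is, if
$$vw(\delta)+(1-v)w(\delta+\pi)=K.$$
Let $B(F)=\int_0^Ftw'(t)\,dt$. Since $\int_F^1(w(t)-w(F))\,dt=1/n-w(F)+B(F)$, the expected quality per agent is
$$1/n-K+vB(\delta)+(1-v)B(\delta+\pi).$$

For $n-1$ equal prizes, $w(F)=(1-(1-F)^m)/m$, so $w'(0)=1$. For winner-take-all, the corresponding functions are $F^m$ and $\frac mnF^n$. As $m\ge2$, we can fix a small $\pi$ with $w(\pi)>\pi^m$ and $B(\pi)>\frac mn\pi^n$.

Set $K=(1-v)w(\pi)$ and let $v\to1$. Equal prizes have an equilibrium with $\delta=0$. Winner-take-all has one with $0<\delta^m\le K/v$, so that $\delta^n=o(1-v)$. The advantage of equal prizes, per agent, is
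$$(1-v)\Big[B(\pi)-\frac mn\pi^n\Big]+o(1-v)>0.$$
By Corollary 4.1, no other equilibrium of winner-take-all does better. $\square$

In this example the contest that wins is the one that is optimal for total quality with identical agents and convex costs [6, 5]. Private entry costs produce the same preference over winner-take-all without any convexity.
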